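# Almost all simplicial 0/1-polytopes with 2d vertices are far from being cross polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ziegler asked whether every simplicial $d$-dimensional 0/1-polytope with the maximal number $2d$ of vertices is a cross polytope. Kaibel and Pokutta found five counterexamples in dimension 7. We show that the number of counterexamples is $2^{2d^2-O(d^2/\log d)}$, whereas there are at most $2^{d^2}$ cross polytopes. The constant 2 in the exponent is best possible, and the count remains valid for $\lfloor\gamma d\rfloor$-neighborly polytopes, where $\gamma>0$ is an absolute constant. For large $d$ we determine all possible numbers of antipodal vertex pairs. We also show that recognizing these polytopes is coNP-complete. No proof uses a computer.

## 1. Introduction

We identify $\{0,1\}^d$ with $\{\pm1\}^d$. A *sign vector* has entries $\pm1$, and it is *balanced* if its entries sum to zero. A *ternary* vector has entries $0,\pm1$. "Whp" means with probability tending to 1 as $d\to\infty$.

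### Previous results

Ziegler [Z] observed that a simplicial $d$-dimensional 0/1-polytope in $\mathbb R^d$ has at most $2d$ vertices. Call it *extremal* if it has exactly $2d$. In that case each facet of the cube contains $d$ vertices. So the $2d\times d$ *vertex matrix* has balanced columns, and the origin is an interior point. In particular, an *antipodal pair* $\{v,-v\}$ of vertices is not an edge when $d\ge2$.

Ziegler asked whether every extremal polytope is centrally symmetric, and hence a cross polytope. This holds for $d\le6$ by an enumeration of Aichholzer (see [Z, KP]). Kaibel and Pokutta [KP] showed by computer that in dimension 7 there are exactly five counterexamples up to cube symmetry. They have two combinatorial types, and each has $5=d-2$ antipodal pairs. To my knowledge this is the strongest previous result. The paper [KP] ends with three questions.

1. How does the number of counterexamples grow with $d$?
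2. Which numbers of antipodal pairs occur? Are there 2-neighborly examples?
3. Is there a structural characterization of the split pairs that give simplicial polytopes?

Here a *split pair* amounts to a set of $2d$ cube vertices, balanced in every coordinate, whose two halves $x_d=1$ and $x_d=-1$ are affinely independent. A polytope is *$k$-neighborly* if any $k$ vertices form a face.

### New results

**Theorem 1.** There is an absolute constant $\gamma>0$ such that the following hold for large $d$.

- (a) The number of extremal $d$-polytopes, up to cube symmetry, is $2^{2d^2-O(d^2/\log d)}$.
- (b) The same estimate holds for the $\lfloor\gamma d\rfloor$-neighborly extremal $d$-polytopes.
- (c) The polytopes in (b) have at least $2^{0.62d^2}$ combinatorial types.

At most $2^{d(2d-a)}$ sets of $2d$ cube vertices contain $a$ antipodal pairs. So cross polytopes form a fraction of at most $2^{-(1-o(1))d^2}$ of all extremal polytopes. Moreover, almost every extremal polytope has only $O(d/\log d)$ antipodal pairs.

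**Theorem 2.** For all sufficiently large $d$, there is an extremal $d$-polytope with exactly $a$ antipodal pairs if and only if $a\in\{0,1,\dots,d-2\}\cup\{d\}$. The value $a=d-2$ occurs for every $d\ge7$.

**Theorem 3.** Deciding whether a split pair gives a simplicial polytope is coNP-complete, even for inputs with exactly $d-2$ antipodal pairs.

Theorems 1 and 2 answer the first two questions for large $d$. By Theorem 3, no characterization as in the third question can supply polynomially checkable certificates of simpliciality, unless NP = coNP. For general polytopes, hardness of degeneracy testing is due to Chandrasekaran, Kabadi and Murty [CKM] and Dyer [D].

Theorem 1 rests on the following completion theorem.

**Theorem 4.** There is a function $m=m(d)=d-O(d/\log d)$ with the following property. Let $U$ be a $2d\times m$ matrix whose columns are independent, uniformly random balanced sign vectors. Then whp one can append $d-m$ columns to $U$ to obtain the vertex matrix of an extremal polytope.

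### Method

The obvious union bound fails for a fully random matrix. There are $4^{d-o(d)}$ sets of $d+1$ rows to control, while a random $d\times d$ sign matrix is singular with probability $2^{-d+o(d)}$ (Tikhomirov [T]; see Hu, Song and Wu [HSW] for the sharp asymptotics).

We therefore start with a column space whose dimension is too large by a constant. For this space the method of Kahn, Komlós and Szemerédi gives strong enough bounds (Section 2). We then cut it down by random hyperplanes. These hyperplanes have strong anticoncentration (Section 3), yet they are spanned by sign vectors (Section 4). Sections 5–8 prove the theorems.

## 2. Random sign vectors

This section adapts arguments of Halász [H] and Kahn–Komlós–Szemerédi [KKS], in the form given to them by Tao and Vu [TV]. We include proofs because we need to allow deterministic rows and columns.

Let $\xi$ be uniform on $\{\pm1\}^\nu$. Let $\eta\in\{0,\pm1\}^\nu$ have independent entries, equal to $1$ and to $-1$ with probability $\mu/2$ each. For $a\in\mathbb R^\nu$ put
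$$\rho(a)=\max_y\mathbb P(\langle a,\xi\rangle=y),\qquad \rho_\mu(a)=\mathbb P(\langle a,\eta\rangle=0).$$

**Lemma 5.** For every $\theta>0$ there are $\mu\in(0,1/8]$ and $L$ such that $\rho(a)\le\theta\rho_\mu(a)$ whenever $|\operatorname{supp}a|\ge L$.

*Proof.* Delete the zero entries of $a$, so that $\nu\ge L$. Apply a $\mathbb Q$-linear map $\mathbb R\to\mathbb Q$ that is injective on the ternary combinations of the $a_i$, and rescale. We may thus assume that the $a_i$ are nonzero integers.

Fix an integer $j\ge2/\theta$ and put $\mu=1/(8j^2)$. On $\mathbb R/\mathbb Z$ let $\psi(t)=\sum_i\sin^2(\pi a_it)$. By Fourier inversion,
$$\rho(a)\le\int\prod_i|\cos\pi a_it|\,dt\le\int e^{-\psi/2},\qquad 
\rho_\mu(a)=\int\prod_i(1-2\mu\sin^2\pi a_it)\,dt\ge\int e^{-\psi/(2j^2)}.$$

Let $T_u=\{\psi\le u\}$. Since $\sqrt\psi$ is subadditive, the $j$-fold sumset of $T_u$ lies in $T_{j^2u}$. If $j^2u<\nu/2=\int\psi$, then $T_{j^2u}$ has measure less than 1. The Raikov–Kneser inequality $|A+B|\ge\min(1,|A|+|B|)$ for nonempty compact subsets of the circle then gives $|T_u|\le|T_{j^2u}|/j$. Hence
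$$\rho(a)\le\int_0^\infty|T_{2u}|e^{-u}du\le\frac1j\int_0^\infty|T_{2j^2u}|e^{-u}du+e^{-\nu/(4j^2)}\le\frac{\rho_\mu(a)}j+e^{-2\mu\nu}.$$
Finally, $\rho_\mu(a)\ge(1-\mu)^\nu\ge e^{-3\mu\nu/2}$. So it suffices to choose $L$ with $e^{-\mu L/2}\le\theta/2$. ∎

**Lemma 6.** There are absolute constants $L,r$ such that the following holds for large $\nu$. Let $X_i=(\alpha_i,\xi_i)\in\mathbb R^s\times\mathbb R^\nu$ for $1\le i\le N\le2\nu$, where the $\alpha_i$ are fixed and the $\xi_i$ are independent uniform sign vectors. Let $B\subseteq\mathbb R^{s+\nu}$ be a fixed subspace with
$$\dim B\le\nu/4,\qquad N+\dim B\ge s+\nu+r.$$
Then, with probability at least $1-2^{-40\nu}$, no vector $(b,a)$ with $|\operatorname{supp}a|\ge L$ is orthogonal to $B$ and to all the $X_i$.

*Proof.* Let $\theta<1$ be a small constant, take $\mu,L$ from Lemma 5, and put $\rho_0=2(1-\mu)^{\nu/2}$. Call $(b,a)$ *admissible* if it is orthogonal to $B$ and $|\operatorname{supp}a|\ge L$. We divide the admissible vectors into classes according to $\rho_\mu(a)$.

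*The class $\rho_\mu(a)\le\rho_0$.* There is always a set $I$ of $N-r$ indices such that $B+\operatorname{span}(X_i:i\in I)$ contains every $X_i$. Fix $I$ and condition on $(X_i)_{i\in I}$. If some vector of the class is orthogonal to these, fix one such vector. If the other $r$ vectors $X_i$ lie in the span above, they are orthogonal to it too, which has probability at most $\rho_0^r$. So this class contributes at most $4^\nu\rho_0^r$.

*The class $\sigma<\rho_\mu(a)\le2\sigma$, where $\sigma\ge\rho_0$.* At most $\nu$ such classes cover the remaining admissible vectors. Let $\mathcal E$ be the event that a vector of this class is orthogonal to all $X_i$. Put $l=\lfloor\nu/4\rfloor$, and let $Y_1,\dots,Y_l$ be independent copies of $(0,\eta)$, independent of the $X_i$. Let $\mathcal E'$ be the event that the $Y_j$ are linearly independent modulo $B$, and that a vector of the class is orthogonal to all $X_i$ and all $Y_j$.

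A fixed subspace of dimension at most $\nu/2$ contains $Y_j$ with probability at most $(1-\mu)^{\nu/2}\le\sigma/2$. Indeed, within that subspace some set of at most $\nu/2$ coordinates of $\eta$ determines the others. Fixing a witness for $\mathcal E$ and exposing the $Y_j$ one at a time, we get
$$\mathbb P(\mathcal E')\ge\mathbb P(\mathcal E)(\sigma/2)^l.$$

On $\mathcal E'$, there are $l$ of the $X_i$ that lie in the span of $B$, the $Y_j$ and the other $X_i$. Every vector of the class has $\rho(a)\le2\theta\sigma$. The conditioning argument used for the first class therefore gives $\mathbb P(\mathcal E')\le4^\nu(2\theta\sigma)^l$. Hence $\mathbb P(\mathcal E)\le4^\nu(4\theta)^l$.

The total probability is at most $4^\nu\rho_0^r+\nu4^\nu(4\theta)^l$. Choose first $\theta$ small and then $r$ large. ∎

## 3. A random hyperplane spanned by ternary vectors

Systems with coefficients $0,\pm1$ can have superexponentially large solutions, as shown by Håstad [Hå] and Alon–Vu [AV]. We need to produce a *prescribed* large number.

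**Lemma 7.** Let $h\ge2$ be a power of two, and let $1\le z<h^h$ be an integer. There is $v(z)\in\mathbb Z^{3h+1}$ with first entry 1, last entry $z$ and $\|v(z)\|_\infty\le h^h$, such that $v(z)^\perp$ is spanned by ternary vectors.

*Proof.* Write $z=\sum_{i<h}z_ih^i$ in base $h$, and let $H$ be a Hadamard matrix of order $h$. In the variables $x_0,\dots,x_h,\ y_1,\dots,y_h,\ s_1,\dots,s_{h-1},\ w$, consider the equations
$$y=H(x_0,\dots,x_{h-1})^{T},\qquad (x_1,\dots,x_h)^{T}=H^{T}y,\qquad s_j=\sum_{i<h:\,z_i\ge j}x_i,\qquad w=\sum_js_j.$$
All coefficients are ternary. Since $H^TH=hI$, the equations force $x_i=h^ix_0$ and $w=zx_0$, and the solution space is a line. Let $v(z)$ be the solution with $x_0=1$. ∎

**Lemma 8.** Fix $n\ge1$. For large $d$ there are $k=O(d/\log d)$, a random nonzero vector $c\in\mathbb Q^k$, and a fixed family $\mathcal F$ of at most $2^{13d}$ subspaces of codimension $n$ in $\mathbb R^k$, such that:

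- (a) $c^\perp$ is always spanned by ternary vectors;
- (b) if $t\in\mathbb Z^k$ lies in no member of $\mathcal F$ and $\|t\|_\infty\le(d+2)!$, then $\mathbb P(\langle c,t\rangle=0)\le7^{-d}$.

*Proof.* Let $M=\lceil2^{6d/n}\rceil$, and let $h$ be the least power of two with $h^h>M^2$. Then $h=O(d/\log d)$. Choose disjoint sets $\mathcal P_1,\dots,\mathcal P_{2n}$, each consisting of $M$ primes at most $M^2$. Choose $p_i\in\mathcal P_i$ and $z_i\in[M]$ uniformly and independently. Put $k=1+4n(3h+1)$ and
$$c=\Big(1;\ \frac{v(p_1)}{p_1},\frac{v(z_1)}{p_1};\ \dots;\ \frac{v(p_{2n})}{p_{2n}},\frac{v(z_{2n})}{p_{2n}}\Big).$$

The line $\mathbb Rc$ is cut out by the following ternary equations, for each $i$:

- the equations of Lemma 7 on the two blocks with index $i$;
- the first entries of these two blocks are equal;
- the last entry of the first of these blocks equals the initial coordinate.

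This proves (a).

Write $t=(t_0;t_1',t_1'';\dots)$ accordingly, and put $\alpha_i(p)=\langle v(p),t_i'\rangle$ and $\beta_i(z)=\langle v(z),t_i''\rangle$. A member of $\mathcal F$ is obtained by choosing $n$ indices $i$ and imposing, for each of them, one equation $\beta_i(z)=\beta_i(z')$ with $z\ne z'$ in $[M]$. These equations are nontrivial and involve disjoint sets of variables, so the codimension is $n$. Also $|\mathcal F|\le4^nM^{2n}\le2^{13d}$.

Let $t$ be as in (b). Then at least $n$ of the functions $\beta_i$ are injective on $[M]$. We have
$$\langle c,t\rangle=t_0+\sum_i\frac{\alpha_i(p_i)+\beta_i(z_i)}{p_i}.$$
If this vanishes, then $p_i\mid\alpha_i(p_i)+\beta_i(z_i)$ for every $i$. These $2n$ divisibility events are independent.

Suppose $\beta_i$ is injective. For $p\in\mathcal P_i$, let $N_p$ count the $z\in[M]$ with $p\mid\alpha_i(p)+\beta_i(z)$. For $z\ne z'$, the nonzero integer $\beta_i(z)-\beta_i(z')$ has size $2^{O(d\log d)}$, so it has at most $d^2$ prime divisors. Therefore $\sum_pN_p(N_p-1)\le d^2M^2$, and so $\sum_pN_p^2\le(d^2+1)M^2$. By Cauchy–Schwarz, the $i$-th event has probability
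$$M^{-2}\sum_pN_p\le\sqrt{(d^2+1)/M}.$$
Thus $\mathbb P(\langle c,t\rangle=0)\le(d^2+1)^{n/2}8^{-d}\le7^{-d}$. ∎

## 4. Encoding ternary vectors by sign functions

**Lemma 9.** Let $\delta=10^{-6}$. For every $k\ge1$ there are a finite probability space $\Omega$, a space $G$ of real functions on $\Omega$ with $\dim G\le205k$, and a linear map $\pi:G\to\mathbb R^k$, such that:

- (a) every ternary vector is the image of a $\pm1$-valued function in $G$;
- (b) $\ker\pi$ is spanned by $\pm1$-valued functions;
- (c) $\mathbb P(g\ne0)\ge\delta$ for every nonzero $g\in G$.

*Proof.* **Step 1: a sparse parity-check matrix**, as in Gallager's codes [G]. Put $l=2k$. Let $H$ be a random $l\times20l$ matrix with independent columns, each a sum of four independent, uniformly random standard basis vectors.

If a vector in $\ker H$ has support of size $s$, then every row met by those $s$ columns is met at least twice. So the columns meet at most $2s$ rows. The probability that this happens for some $1\le s\le l/4000$ is at most
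$$\sum_s\binom{20l}s\binom l{2s}\Big(\frac{2s}l\Big)^{4s}\le\sum_s\Big(\frac{80e^3s}{l}\Big)^s\le\sum_{s\ge1}0.41^s<1.$$
Fix $H$ such that every nonzero vector in $\ker H$ has more than $l/4000$ nonzero entries.

**Step 2: properties (a) and (c).** For a sign vector $y$, the vector $H(y+\mathbf 1)/2$ is nonnegative and integral, with sum at most $80l$. So $Hy$ takes at most $\binom{81l}l<2^{8l}$ values. It is therefore constant on a set $\mathcal Y$ of more than $2^{12l}$ sign vectors. Since $\sum_{i\le l}\binom{20l}i\le(20e)^l<2^{6l}$, the Sauer–Shelah lemma gives $l$ coordinates on which $\mathcal Y$ realizes all sign patterns. Say these are the first $l$.

Let $\Omega'=\{0,1,\dots,20l\}$, with mass $1/2$ at $0$ and the remaining mass uniform. Extend each $y\in\mathcal Y$ to $\Omega'$ by $y(0)=1$. Define $\pi(g)_i=(g(i)+g(k+i))/2$ for $1\le i\le k$. For each ternary $x\in\mathbb R^k$ choose $y_x\in\mathcal Y$ with $\pi(y_x)=x$. Let $G'$ be the span of the $y_x$.

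Let $g=\sum\lambda_xy_x\ne0$. Either $g(0)=\sum\lambda_x\ne0$, or the restriction of $g$ to $[20l]$ is a nonzero vector of $\ker H$. In both cases $\mathbb P(g\ne0)\ge1/160000$.

**Step 3: property (b).** Consider the functions $y_x+y_{x'}-y_{x+x'}$, where $x$, $x'$ and $x+x'$ are all ternary. They lie in $\ker\pi$, and modulo them $y_x\equiv\sum_ix_iy_{e_i}$. So they span $G'\cap\ker\pi$. Choose a basis $f_1,f_2,\dots$ among them. Each $f_j$ takes values in $\{\pm1,\pm3\}$.

Enlarge $\Omega'$ to $\Omega$ as follows. Given $\omega\in\Omega'$, choose independently for each $j$ a uniformly random $\zeta_j\in\{\pm1\}^5$ with coordinate sum $f_j(\omega)$. Let $G$ be spanned by $G'$ and the coordinates of all the $\zeta_j$. Every element of $G$ can be written as
$$g'+\sum_j\langle\beta_j,\zeta_j\rangle,\qquad g'\in G',\quad\beta_j\in\mathbf 1^\perp\subset\mathbb R^5.$$

Suppose $\beta_j\ne0$, and condition on everything except $\zeta_j$. Then $\zeta_j$ is uniform on the at most 10 permutations of a nonconstant sign vector, and $\langle\beta_j,\zeta_j\rangle$ is not constant. So the displayed function is nonzero with probability at least $1/10$. Together with Step 2, this proves (c) and shows that the representation is unique.

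Extend $\pi$ by sending the displayed function to $\pi(g')$. Its kernel is spanned by the coordinates of the $\zeta_j$, which proves (b). Finally, $\dim G\le5\dim G'\le5(40k+1)\le205k$. ∎

## 5. Proof of Theorem 4

### 5.1 The structured columns

The Erdős–Littlewood–Offord inequality says that a sum of $j$ nonzero reals with independent random signs vanishes with probability at most $\binom j{\lfloor j/2\rfloor}2^{-j}$. Hence there is an absolute constant $K$ with this property: a sum of at least $K$ independent symmetric random variables, each nonzero with probability at least $\delta$, vanishes with probability at most $1/4$.

With $L,r$ from Lemma 6, define the absolute constants
$$q=K+r+1,\qquad n=q+r.$$
Take $k$ and $\mathcal F$ from Lemma 8, and then $\Omega,G,\pi$ from Lemma 9. Put
$$D=q\dim G=O(d/\log d),\qquad m=d+q-D.$$
For large $d$ we have $d/2\le m\le d$.

**Lemma 10.** For large $d$ there is a linear map $\Phi=(\phi,-\phi):G^q\to\mathbb R^d\times\mathbb R^d$ such that, for $g=(g_1,\dots,g_q)$:

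- (a) if one $g_j$ is $\pm1$-valued and the others are zero, then $\Phi g$ is a balanced sign vector;
- (b) if $g\ne0$, then $\Phi g$ has at least $\delta d/2$ nonzero entries;
- (c) if at least $K$ of the $g_j$ are nonzero, then $\Phi g$ has at most $d$ zero entries.

*Proof.* On the product space $(\Omega\times\{\pm1\})^q$ put $F_g=\sum_j\epsilon_jg_j(\omega_j)$. Let $\phi g$ list the values of $F_g$ at $d$ independent random points. Part (a) is clear.

Suppose $\mathcal C\subseteq G^q$ satisfies $\mathbb P(F_g=0)\le p$ for all $g\in\mathcal C$, and fix $\varepsilon>0$. We claim that whp every $\phi g$ with $g\in\mathcal C$ has at most $(p+\varepsilon)d+D$ zeros.

Given $g\in\mathcal C$, choose a set $I$ of at most $D$ zeros of $\phi g$ whose evaluation functionals span those of all its zeros. Any $g'\in G^q$ vanishing on $I$ then vanishes at all zeros of $\phi g$. Now fix $I$, condition on the sample points indexed by $I$, and fix one $g'\in\mathcal C$ vanishing there, if one exists. Hoeffding's inequality for $g'$ bounds the total failure probability by $\sum_{i\le D}\binom die^{-2\varepsilon^2d}=o(1)$. This proves the claim.

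Apply it with $\varepsilon=\delta/8$, taking $p=1-\delta/2$ for (b) and $p=1/4$ for (c). ∎

Fix $\Phi$ and let $A=\mathbb R\mathbf 1\oplus\Phi(G^q)$. If $b\ne0$, then $b\mathbf 1+\Phi g$ has at most $d$ zeros, because its entries $i$ and $d+i$ sum to $2b$. Together with (b), this shows that every nonzero vector of $A$ has at least $\delta d/2$ nonzero entries.

### 5.2 The random columns

Let $U$ be as in Theorem 4. Define
$$E=\mathbb R\oplus\mathbb R^m\oplus G^q,\qquad\Psi(b,a,g)=b\mathbf 1+Ua+\Phi g\in\mathbb R^{2d}.$$
Then $\dim E=d+1+q$. From now on $S$ denotes a $(d+1)$-subset of $[2d]$, and a subscript $S$ denotes restriction to the rows in $S$.

**Lemma 11.** Whp the following hold.

- (i) $\Psi$ is injective.
- (ii) For every $S$ with $\dim\ker\Phi_S\le K$, the map $\Psi_S:E\to\mathbb R^S$ is onto.
- (iii) For every $S$, if $\Psi_S(b,a,g)=0$ and $|\operatorname{supp}a|\ge L$, then no $\pi g_j$ lies in a member of $\mathcal F$.
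- (iv) If $w=\Psi(b,a,g)$ is nonzero and nonnegative, and $|\operatorname{supp}a|<L$, then $w$ has at most $d$ zeros.

*Proof.* (i) A $j$-dimensional subspace contains at most $2^j$ sign vectors. So each column of $U$ lies in the span of $A$ and the previous columns with probability at most $2^{d+q}/\binom{2d}d=o(1/d)$.

For (ii) and (iii) we compare with independent entries. A uniform balanced vector takes a prescribed value on $S$ with probability at most
$$\binom{d-1}{\lfloor(d-1)/2\rfloor}\Big/\binom{2d}d=(\sqrt2+o(1))\,2^{-(d+1)}.$$
So every event depending on $U_S$ has probability at most $2^d$ times its probability for independent uniform signs.

(ii) Whp every $L$ rows of $U$ display all $2^L$ sign patterns: the failure probability is at most $(4d)^L(1-2^{-L-1})^m$. In that case every $L$ rows are linearly independent. So any nonzero vector orthogonal to $\Psi_S(E)$ has support of size at least $L$.

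Apply Lemma 6 to the columns of $U_S$, with $s=0$, $\nu=d+1$, $N=m$ and $B=\Phi_S(G^q)$. Here $\dim B=o(d)$ and
$$N+\dim B\ge m+D-K=\nu+r.$$
The failure probability, summed over $S$, is at most $4^d\,2^d\,2^{-40d}$.

(iii) Fix $S$, $j$ and $F\in\mathcal F$. Since $\pi$ is onto, the pairs $(b,g)$ with $\pi g_j\in F$ form a space of dimension $s=1+D-n$. Choose a basis of this space. The equations $\Psi_S(b,a,g)=0$ are then orthogonality conditions as in Lemma 6, with $\nu=m$, $B=0$ and $N=d+1=s+\nu+r$. The total failure probability is at most $q\,2^{13d}\,4^d\,2^d\,2^{-40m}=o(1)$.

(iv) Let $\mathcal Z$ be the family of zero sets of vectors in $A$. A zero set is determined by any subset whose coordinate functionals on $A$ span those of the whole set. Hence $|\mathcal Z|\le\sum_{i\le D+1}\binom{2d}i=2^{o(d)}$.

Put $\varepsilon=2^{-L}\delta/4$. Apply Hoeffding's inequality for sampling without replacement, one column at a time, and take a union bound. Whp we obtain:

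$(*)$ For every $Z\in\mathcal Z$, every set of $s<L$ columns of $U$, and every sign pattern on these columns, the number of rows in $Z$ with that pattern is within $\varepsilon d$ of $2^{-s}|Z|$.

Write $w=\alpha+Ua$ with $\alpha\in A$, and let $s=|\operatorname{supp}a|$. The mean of the entries of $w$ is $b$, so $b>0$. If $s=0$, then $w$ has at most $d$ zeros, as noted in Section 5.1.

Let $s\ge1$. For a sign pattern $y$ on $\operatorname{supp}a$, put
$$Z_y=\{i:\alpha_i+\langle a,y\rangle=0\}.$$
This set belongs to $\mathcal Z$ because $\mathbf 1\in A$. A row with pattern $y$ is a zero of $w$ exactly when it lies in $Z_y$.

Let $y_0$ be the unique minimizer of $\langle a,y\rangle$. For $y\ne y_0$, no row of $Z_y$ has pattern $y_0$, since $w$ would be negative there. By $(*)$, at most $2\varepsilon d$ rows of $Z_y$ then have pattern $y$. So the number of zeros of $w$ is at most
$$2^{-s}|Z_{y_0}|+2^{s+1}\varepsilon d\le\tfrac12|Z_{y_0}|+\delta d/4.$$
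If $Z_{y_0}\ne[2d]$, then $|Z_{y_0}|\le2d-\delta d/2$, and this bound is at most $d$.

Otherwise $\alpha=\|a\|_1\mathbf 1$. Then $w$ is a positive combination of vectors $\mathbf 1\pm u$, with $u$ a column of $U$. Each of these is nonnegative and has exactly $d$ zeros, so $w$ has at most $d$ zeros. ∎

### 5.3 Cutting down to dimension d

Fix $U$ satisfying (i)–(iv). Let $c_1,\dots,c_q$ be independent copies of the random vector of Lemma 8, and put
$$E_0=\{(b,a,g)\in E:\ \langle c_j,\pi g_j\rangle=0\text{ for all }j\}.$$
For $1\le j\le q$, let $E_j$ be defined by the same equations with the $j$-th omitted. Then $\dim E_0=d+1$, $\dim E_j=d+2$, and $E=E_1+\dots+E_q$. The space $E_j$ does not depend on $c_j$.

By Lemma 8(a) and Lemma 9(a),(b), both $G$ and $\pi^{-1}(c_j^\perp)$ have bases of $\pm1$-valued functions whose images under $\pi$ are ternary. By (i) and Lemma 10(a), the space $\Psi(E_0)$ thus has a basis consisting of $\mathbf 1$, the columns of $U$, and $D-q=d-m$ further balanced sign vectors.

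Append these vectors to $U$, and let $P$ be the convex hull of the $2d$ rows of the resulting matrix. Then $\dim P=d$, and $\Psi(E_0)$ is the space of affine functions evaluated at the rows.

It suffices to show that, with positive probability, no facet of $P$ contains more than $d$ rows, counted with multiplicity. Every row is a vertex and lies on a facet, and every facet has at least $d$ distinct vertices. So the rows are then distinct and $P$ is simplicial.

Let $\mathcal B_{S,j}$ be the following event: $\Psi_S$ maps $E_j$ onto $\mathbb R^S$, and for a generator $(b,a,g)$ of the line $E_j\cap\ker\Psi_S$, the vector $t=\pi g_j$ lies in no member of $\mathcal F$ and satisfies $\langle c_j,t\rangle=0$.

**Claim 1.** $\mathbb P(\mathcal B_{S,j})\le7^{-d}$.

Condition on all $c_i$ with $i\ne j$. This fixes $E_j$. In the bases just described, $\Psi_S|_{E_j}$ is a $(d+1)\times(d+2)$ sign matrix. If it has full row rank, Cramer's rule gives an integer generator of its kernel with entries at most $(d+1)!$ in absolute value. The corresponding $t$ is a fixed integer vector with $\|t\|_\infty\le(d+2)!$. Now apply Lemma 8(b).

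**Claim 2.** If a facet contains more than $d$ rows, then some $\mathcal B_{S,j}$ occurs.

Choose a set $S$ of $d+1$ rows on that facet, including $d$ affinely independent ones. Then $E_0\cap\ker\Psi_S$ is a line. It is spanned by some $x=(b,a,g)$ for which $\Psi x$ is nonzero and nonnegative. In particular $b>0$. By (iv), $|\operatorname{supp}a|\ge L$. By (iii), no $\pi g_j$ lies in a member of $\mathcal F$.

Let $T=\ker\Phi_S$. By Lemma 10(c), each element of $T$ has fewer than $K$ nonzero components. Applying this to a generic element shows that all of $T$ is supported on one set $J$ of fewer than $K$ components. The map
$$T\to\mathbb R^J,\qquad g'\mapsto(\langle c_j,\pi g_j'\rangle)_{j\in J}$$
is injective. Indeed, an element $g'$ of its kernel gives $(0,0,g')\in E_0\cap\ker\Psi_S=\mathbb Rx$, and $b\neq0$ forces $g'=0$. Hence $\dim T<K$, and (ii) gives $\Psi_S(E)=\mathbb R^S$.

The space $\Psi_S(E_0)$ is a hyperplane in $\mathbb R^S$, and $E=\sum_jE_j$. So $\Psi_S(E_j)=\mathbb R^S$ for some $j$. The kernel of $\Psi_S$ on $E_j$ is then a line, and it contains $x$. Since $x\in E_0$, we have $\langle c_j,\pi g_j\rangle=0$. Thus $\mathcal B_{S,j}$ occurs.

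By the two claims, the probability of a facet with more than $d$ rows is at most $q\,4^d\,7^{-d}<1$. This proves Theorem 4. ∎

## 6. Proof of Theorem 1

For sign matrices with independent entries, linear neighborliness is due to Mendelson, Pajor and Tomczak-Jaegermann [MPT]. The standard net argument also works for balanced columns.

**Lemma 12.** There is $\gamma>0$ such that whp every nonzero $\lambda\in\mathbb R^{2d}$ with $\sum_i\lambda_i=0$ and $U^T\lambda=0$ has more than $\gamma d$ positive entries.

*Proof.* Generate a uniform balanced vector $u$ by choosing a random perfect matching of $[2d]$ and giving each pair random opposite signs. Let $\lambda$ be any unit vector. Given the matching, $X=\langle\lambda,u\rangle$ is a sum of independent signs whose squared coefficients total at most 2. Hence $\mathbb Ee^{tX}\le e^{t^2}$ and $\mathbb EX^4\le12$.

The first bound gives $\mathbb P(\lambda^TUa\ge6\sqrt d)\le e^{-9d}$ for unit vectors $\lambda,a$. Using $1/4$-nets of the two spheres, of sizes at most $9^{2d}$ and $9^m$, we get $\|U\|\le12\sqrt d$ whp.

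If $|\operatorname{supp}\lambda|\le d$, then
$$\mathbb EX^2=1-\frac{(\sum_i\lambda_i)^2-1}{2d-1}\ge\frac12.$$
The Paley–Zygmund inequality gives $\mathbb P(X^2\ge1/4)\ge1/192$. By Chernoff's bound there is an absolute $\kappa\in(0,1)$ such that $\|U^T\lambda\|\ge\kappa\sqrt d$, except with probability $e^{-\kappa d}$.

Let $s=\lceil\sigma d\rceil$, where the constant $\sigma>0$ is so small that $\binom{2d}s(72/\kappa)^s\le e^{\kappa d/2}$. Take a union bound over $(\kappa/24)$-nets of the unit spheres of all $s$-dimensional coordinate subspaces. It shows that whp
$$\|U^T\lambda'\|\ge\tfrac\kappa2\sqrt d\,\|\lambda'\|\quad\text{whenever }|\operatorname{supp}\lambda'|\le s.$$

Now let $\lambda$ be a unit vector as in the statement, with $p$ positive entries. Its entries sum to zero, so $\|\lambda\|_1\le2\sqrt p$. Write $\lambda=\lambda'+\lambda''$, where $\lambda'$ keeps the $s$ entries of largest absolute value. Then $\|\lambda''\|^2\le\|\lambda\|_1^2/s\le4p/s$. Since $U^T\lambda'=-U^T\lambda''$, we also have $\|\lambda'\|\le(24/\kappa)\|\lambda''\|$. Hence $\|\lambda''\|\ge\kappa/25$, and $p\ge\kappa^2\sigma d/2500$. ∎

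If a set of vertices is not the vertex set of a face, then its affine hull meets the convex hull of the other vertices. This gives a nonzero affine dependence whose positive entries all lie in the set. An affine dependence among the rows of a completion of $U$ is also one among the rows of $U$. So for $U$ as in Lemma 12, every extremal completion is $\lfloor\gamma d\rfloor$-neighborly.

By Theorem 4, the number of vertex matrices of such polytopes is at least
$$\tfrac12\binom{2d}d^{m}=2^{2d^2-O(d^2/\log d)}.$$
Each class under cube symmetry accounts for at most $(2d)!\,2^dd!=2^{O(d\log d)}$ matrices. There are only $2^{2d^2}$ sign matrices of size $2d\times d$. This proves (a) and (b).

By McMullen's upper bound theorem, a $d$-polytope with $2d$ vertices has at most $f=O((27/4)^{d/2})$ facets. In each column of an extremal vertex matrix, the entries $+1$ mark a facet. So one combinatorial type accounts for at most $(2d)!\,f^d$ matrices. Since $2-\frac12\log_2\frac{27}4>0.62$, part (c) follows. ∎

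## 7. Proof of Theorem 2

Let $X\subseteq\mathbf 1^\perp\subset\mathbb R^N$ be a $D$-dimensional subspace with a basis $z_1,\dots,z_D$ of sign vectors. The rows of the matrix with these columns span a $D$-polytope with the origin in its interior. Its polar is linearly isomorphic to
$$X^\circ=\{z\in X:z\le\mathbf 1\}.$$
Call $X$ *good* if no point of $X^\circ$ has more than $D$ entries equal to 1. Equivalently, the $N$ rows are distinct and their convex hull is simplicial. In that case the points of $X^\circ$ with exactly $D$ entries equal to 1 are its vertices.

For a linear form $\ell$ on $X$ and a nonzero $c\in\mathbb R^k$, put
$$X^{+k}=\{(z,y,-y):z\in X,\ y\in\mathbb R^k\},\qquad X(\ell,c)=\{(z,y,-y)\in X^{+k}:\ell(z)=\langle c,y\rangle\}.$$
We abbreviate $(z,y,-y)$ to $(z;y)$. Let $\Sigma(c)=\{\langle c,y\rangle:y\in\{\pm1\}^k\}$.

**Lemma 13.** Let $X$ be good. Then $X^{+k}$ is good. If $X(\ell,c)$ is spanned by sign vectors, it is good if and only if $\ell(v)\notin\Sigma(c)$ for every vertex $v$ of $X^\circ$.

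*Proof.* The space $X^{+k}$ is spanned by sign vectors, and $(X^{+k})^\circ\cong X^\circ\times[-1,1]^k$. A point of this product has at most $D+k$ entries equal to 1. Equality holds exactly at the points $(v;y)$ with $v$ a vertex and $y$ a sign vector. The hyperplane $X(\ell,c)$ is good exactly when it misses all these points. ∎

Call a row *unmatched* if its negative is not a row. When the result is good, both constructions preserve the number of unmatched rows. Indeed, the projection to $X$ is onto, the new rows are matched with each other, and all rows are distinct.

**Lemma 14.** If $X$ is good and $D>N/2$, then some $X(\ell,c)$ is spanned by sign vectors and good.

*Proof.* Write each vertex of $X^\circ$ as $v=\sum_i\beta_i(v)z_i$, with rational coefficients. More than half of the entries of $v$ equal 1. So $v$ is not a multiple of any $z_i$, and at least two of its coefficients are nonzero. We can therefore choose odd integers $o_1,\dots,o_D$ with
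$$\sigma_i(v):=\sum_{j\ne i}\beta_j(v)o_j\ne0\quad\text{for all }i\text{ and }v.$$

Let $n$ exceed twice the number of vertices. Choose disjoint sets $\mathcal P_1,\dots,\mathcal P_D$ of $n$ odd primes each, with union $\mathcal P$. Take the primes larger than all $|o_j|$, and dividing no denominator of a $\beta_j(v)$ and no numerator of a $\sigma_i(v)$.

For each $p\in\{1\}\cup\mathcal P$, let $c$ have a block of $p$ entries equal to $1/p$. For parameters $t_i\in\{-n+1,-n+3,\dots,n-1\}$, define
$$\ell(z_i)=t_i+o_i\sum_{p\in\mathcal P\setminus\mathcal P_i}\frac1p.$$

*Spanning.* Let $Y_i$ be the set of sign vectors $y$ with these two properties:

- $y$ is constant on each block indexed by $\{1\}\cup\mathcal P_i$, and these $n+1$ constants sum to $t_i$;
- $y$ has sum $o_i$ on every other block.

Then $Y_i$ is nonempty, and $(z_i;y)\in X(\ell,c)$ for $y\in Y_i$. Both signs occur among the $n+1$ constants, and both signs occur within each of the other blocks.

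Consider a vector orthogonal to all differences $y-y'$ with $y,y'$ in the same $Y_i$. Permuting entries within blocks shows that it is constant on every block; here we use $D\ge2$. Permuting the $n+1$ constants shows that all its block sums are equal. So it is a multiple of $c$. Hence these differences span $c^\perp$, and the sign vectors $(z_i;y)$ span $X(\ell,c)$.

*Goodness.* For a vertex $v$,
$$\ell(v)=\sum_i\beta_i(v)t_i+\sum_i\sum_{p\in\mathcal P_i}\frac{\sigma_i(v)}p.$$
An element of $\Sigma(c)$ has the form $\pm1+\sum_{p\in\mathcal P}s_p/p$, with $s_p$ odd and $|s_p|\le p$. Equality with $\ell(v)$ forces $s_p\equiv\sigma_i(v)\not\equiv0\pmod p$ for $p\in\mathcal P_i$. This determines every $s_p$, independently of the $t_i$.

So each vertex excludes at most two affine hyperplanes of parameters, and hence at most $2n^{D-1}$ of the $n^D$ choices. Some choice remains, and Lemma 13 applies. ∎

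**All numbers of pairs.** Fix $j\ge2$. The space $\mathbf 1^\perp\subset\mathbb R^{2j}$ is good, since it gives a simplex, and all its $2j$ rows are unmatched. Each use of Lemma 14 lowers $D-N/2$ by one. After $j-1$ uses we have an extremal polytope with exactly $2j$ unmatched vertices, in some dimension $d(j)$. The construction $X^{+k}$ then gives one in every higher dimension.

By Theorem 1(b), there is $j_0\ge3$ such that we may take $d(j)=j$ for all $j\ge j_0$. This is because a 2-neighborly extremal polytope has no antipodal pair. Hence, for $d\ge\max_{2\le j<j_0}d(j)$, every value $a=d-j$ with $2\le j\le d$ occurs.

Cross polytopes give $a=d$. The value $a=d-1$ is impossible: the vertices sum to zero, so the last two would also be antipodal.

**The value $d-2$ for $d\ge7$.** Let $X=\mathbf 1^\perp\subset\mathbb R^4$, with basis
$$z_1=(1,1,-1,-1),\qquad z_2=(1,-1,1,-1),\qquad z_3=(-1,1,1,-1).$$
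The vertices of the tetrahedron $X^\circ$ are $\epsilon_1z_1+\epsilon_2z_2+\epsilon_1\epsilon_2z_3$, with $\epsilon_1,\epsilon_2=\pm1$. Let $c$ have positive entries with sum $C$, let $T>0$, and put
$$\ell(z_1)=C,\qquad\ell(z_2)=2T,\qquad\ell(z_3)=0.$$
The values of $\ell$ at the vertices are $\pm C\pm2T$. So Lemma 13 gives:

$(\dagger)$ If $X(\ell,c)$ is spanned by sign vectors, it is good if and only if $T$ is not a subset sum of the entries of $c$.

Take $c=(2,2,2,3,3)$ and $T=1$. Then $X(\ell,c)$ contains these sign vectors:

- $(z_1;\mathbf 1)$;
- $(z_3;\pm(1,1,1,-1,-1))$;
- $(z_2;y)$, for each $y$ with two plus signs among the first three entries and one among the last two.

The differences within the last two groups span $\{0\}\times c^\perp$. So these vectors span the 7-dimensional space $X(\ell,c)\subset\mathbb R^{14}$. By $(\dagger)$ it is good, and it has four unmatched rows. This also reproves the existence result of [KP] by hand. Applying the construction $X^{+k}$ to this space gives every $d\ge7$. ∎

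## 8. Proof of Theorem 3

A set of $d+1$ vertices on a common facet certifies non-simpliciality, so the problem is in coNP. We reduce from the NP-complete problem Exact Cover [K]: given nonempty sets $S_1,\dots,S_t\subseteq[u]$, do some of them partition $[u]$?

Put $B=2t+1$, $a_i=\sum_{j\in S_i}B^j$ and $T=\sum_{j\in[u]}B^j$. No carries occur in base $B$, so an exact cover exists if and only if $T=\sum_ix_ia_i$ with all $x_i\in\{0,1,2\}$.

Let $R=2^l$ be the least power of two exceeding $T$. Put $w_{-1}=1$, and $w_i=2^i$ for $0\le i\le l$. Let $c'$ have the entries $a_1,\dots,a_t$ and, for each $i=-1,\dots,l$, the two entries $R$ and $R+w_i$. Regard $w_i$ as the difference of its own two entries. The following relations are then ternary, and they determine $c'$ up to scaling:

- all copies of $R$ are equal;
- $w_i=\sum_{j<i}w_j$ for $i\ge0$;
- $w_l$ equals the copy of $R$ with index $-1$;
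- each $a_i$ equals its binary expansion in $w_0,\dots,w_{l-1}$.

So $c'^\perp$ is spanned by explicit ternary vectors. The binary expansion of $T$ also gives a ternary $x$ with $\langle c',x\rangle=T$.

Let $c=(c',c')\in\mathbb Z^k$. For each ternary $x$, write $2x=y'+y''$ with sign vectors $y',y''$. Then $\langle c,(y',y'')\rangle=2\langle c',x\rangle$. Using also vectors of the form $(y',-y')$, we obtain in polynomial time a set $Y$ of sign vectors spanning $c^\perp$, and a sign vector $y^*$ with $\langle c,y^*\rangle=2T$.

With $X$ and $\ell$ as in $(\dagger)$, the sign vectors
$$(z_1;\mathbf 1),\qquad(z_2;y^*),\qquad(z_3;\pm y)\quad(y\in Y)$$
span $X(\ell,c)$. This space has dimension $d=k+2$ and lies in $\mathbb R^{2d}$. Choose a basis among these vectors, with some $(z_3;y)$ last, and use it as the columns of a matrix.

We check that its rows form a valid input. All columns are balanced. The equation of $X(\ell,c)$ inside $X^{+k}$ involves more than two of the variables $y_i$, so it creates no new equal or opposite rows. The rows are thus distinct, with exactly $k=d-2$ antipodal pairs.

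The points $\pm(z_3;y)$ are midpoints of edges of $X^\circ\times[-1,1]^k$ with directions $(z_1\pm z_2;0)$. These edges cross the hyperplane, because $C\pm2T\ne0$. So both points are vertices of $X(\ell,c)^\circ$. This means that the two faces $x_d=\pm1$ are facets, each with $d$ vertices. Hence the rows form a split pair.

All entries of $c$ other than the two copies of each $a_i$ exceed $T$. By $(\dagger)$, the polytope is simplicial if and only if no exact cover exists. ∎

## 9. What remains open

The proofs do not determine the smallest dimension of a 2-neighborly extremal polytope. They also leave open whether Theorem 4 holds with $m=d$, which would give an asymptotic formula for the number of extremal polytopes.
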